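\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Dynamics by Colored-Noise Hamiltonians in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum particle in the plane is subjected to a constant magnetic field and to a homogeneous, isotropic Gaussian potential whose time correlations have a finite, non-zero range. The noise may be arbitrarily strong and need not be Markovian. The long-time growth laws of the averaged state are derived rigorously. If the potential is differentiable in time, the spatial variance grows like $t^{4/5}$ and the energy like $t^{2/5}$, with explicit prefactors. If the power spectrum decays like $|\nu|^{-\alpha}$, the variance grows like $t^{2/(2+\alpha)}$ for $0<\alpha<1$, like $t^{2/3}\ln t$ for $\alpha=1$, and like $t^{(1+\alpha)/(2+\alpha)}$ for $1<\alpha<3$. The known white-noise diffusion is the end point $\alpha=0$ of this family. In all cases the rescaled energy has an explicit limit law, and none of these laws depends on the initial state.
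\end{abstract}
\maketitle

A charged particle in a plane does not spread when it is exposed to a perpendicular constant magnetic field. It circles around a fixed guiding center, and the variance of its position stays bounded. A fluctuating potential lifts this confinement in two ways: it displaces the center, and it feeds energy into the circular motion. Both effects are measured by the spatial variance $\Sigma_t^2$ of the noise-averaged state at time $t$.

For Gaussian noise that is white in time the averaged dynamics is exactly solvable. Jayannavar and Kumar \cite{JK} found $\Sigma_t^2\propto t^3$ without a field; see \cite{HKOS} for a proof in all dimensions. Fischer, Leschke, and M\"uller \cite{FLM,FLM2} solved the problem for every quadratic Hamiltonian and obtained $\Sigma_t^2\propto t$ in a magnetic field. They conjectured that a non-zero correlation time slows this growth and makes it depend on the initial state, and they noted that non-perturbative methods would be needed to decide this \cite{FLM}.

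Less is known about colored noise. Without a field, Fokker--Planck arguments predict an energy growth $t^{2/5}$ \cite{GFZ,ADLP}, which has been proved for a simplified classical model \cite{SD}. For classical nonlinear oscillators such exponents were argued to depend on the noise spectrum \cite{Mallick}. In plasma physics it is familiar that a large cyclotron orbit averages the potential and thereby reduces the diffusion of its center \cite{gyro}. Rigorous quantum results include diffusion on lattices with Markovian noise \cite{Pillet,KS} and growth of energy and Sobolev norms under random forcing in other settings \cite{EKS,HSS}. We know of no published proof or disproof of the conjecture in \cite{FLM}.

Three difficulties have to be met. Firstly, the averaged state obeys no closed semigroup equation. Secondly, although the noise is effectively weak at high energy, the particle keeps returning to low energies, where there is no small parameter. Lastly, the systematic drift of the energy is smaller by several powers of the velocity than individual terms of perturbation theory. The purpose of this paper is to overcome these difficulties and to determine the growth laws for a whole range of noise spectra. The first half of the conjecture turns out to be true. The second fails at leading order.

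We begin with the representation to be used. Planck's constant, the mass, and the cyclotron frequency are set to one. The position is $q=X+R$, where the guiding center $X$ and the cyclotron radius $R$ are two mutually commuting canonical pairs. The unperturbed Hamiltonian $H_0=|R|^2/2=N+1/2$ generates the motion $q(t)=X+O_tR$, with $O_t$ the rotation by the angle $t$. The Hilbert space is a tensor product of a space for $X$ and a cyclotron space with basis $|n\rangle$, $n\ge0$. The projection onto the Landau level $N=n$ is $P_n$. We write $N_+=1+N$, $n_+=1+n$, and $v=\sqrt{2n}$. Constants $c$ may change from line to line.

Let $D(\eta)=e^{i\eta\cdot R}$. The function $\ell_n(\eta)=\langle n|D(\eta)|n\rangle=e^{-|\eta|^2/4}L_n(|\eta|^2/2)$ is bounded by one. The differential equation and the recursion of the Laguerre polynomials read
\begin{equation}\label{lag}
(-\nabla^2+|\eta|^2/4)\ell_n=(2n+1)\ell_n,\qquad
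2n(\ell_n-\ell_{n-1})=(\eta\cdot\nabla+|\eta|^2/2)\ell_n .
\end{equation}
Since $D(\eta)$ translates $R$, we also have
\begin{equation}\label{disp}
\|N_+^\gamma D(\eta)N_+^{-\gamma}\|_{\rm op}\le c(1+|\eta|)^{2|\gamma|},\qquad
\|(N-n)^iD(\eta)|n\rangle\|\le c(1+|\eta|)^{2i}n_+^{i/2}.
\end{equation}

The colored-noise Hamiltonian is $H_0+V(q,t)$, where $V$ is a real centered Gaussian field with
\begin{equation}\label{cov}
\E\,V(q,t)V(q',t')=C(q-q')\int du\,f(t-u)f(t'-u),\qquad C(q)=\int dk\,\widetilde C(k)e^{ik\cdot q}.
\end{equation}
Here $\widetilde C\ge0$ is a radial Schwartz function, not identically zero. The profile $f\in L^1(\mathbb R)$ is real and compactly supported. The power spectrum $S(\nu)=|\int dt\,f(t)e^{i\nu t}|^2$ is assumed to have no real zero, and the noise is of one of two types.

$\bullet$ \emph{Rough noise:} $S(\nu)\sim s|\nu|^{-\alpha}$ as $|\nu|\to\infty$, with $s>0$ and $0<\alpha\le3$. If $\alpha\le1$, we also require $f\in L^r$ for all $1\le r<2/(2-\alpha)$.

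$\bullet$ \emph{Smooth noise:} $\int d\nu\,\nu^2S(\nu)<\infty$, that is, $V$ is mean-square differentiable in time. In this case we put $\alpha=3$.

For $\alpha\le1$ the potential is a distribution in time. The evolution is defined by its Dyson series, which converges and is continuous in $f\in L^1$, as shown below. It is therefore the unitary limit of the evolutions with mollified noise.

Put $\theta=1+\alpha/2$ and $\beta=\min\{\alpha,1\}$. For a function $G$ on the plane let $\Omega_G(x)=\int dy\,G(x,y)$, and abbreviate $\Omega=\Omega_{\widetilde C}$ and $\Omega_2=\Omega_{|k|^2\widetilde C}$. Let $a$ and $d$ be smooth positive functions on $[0,\infty)$ which for large $n$ equal
\begin{equation}\label{ad}
a(n)=\begin{cases}\frac s2v^{2-\alpha}\int dx\,|x|^{2-\alpha}\Omega(x),&\alpha<3,\\[1mm]
s\,\Omega(0)\,v^{-1}\ln v,&\alpha=3\text{, rough},\\[1mm]
\frac12\Omega(0)\,v^{-1}\sum_{l\in\mathbb Z}l^2S(l),&\text{smooth},\end{cases}
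\qquad
d(n)=\begin{cases}s\,v^{-\alpha}\int dx\,|x|^{-\alpha}\Omega_2(x),&\alpha<1,\\[1mm]
2s\,\Omega_2(0)\,v^{-1}\ln v,&\alpha=1,\\[1mm]
\Omega_2(0)\,v^{-1}\sum_{l\in\mathbb Z}S(l),&\alpha>1.\end{cases}
\end{equation}
Set $h(n)=n_+^2/a(n)$, and define $n_t$ for large $t$ by $h(n_t)=\theta^2t$. Averaged expectation values at time $t$ are denoted by $\langle\cdot\rangle(t)$.

\medskip
\noindent\textbf{Theorem.} \emph{Let the initial density matrix $\varrho$ be independent of the noise, with ${\rm tr}\,\varrho|q|^2<\infty$ and ${\rm tr}\,\varrho N^i<\infty$ for all $i$. Then the following holds as $t\to\infty$.}

(i) \emph{In the averaged state, the law of $N/n_t$ converges, with all moments, to the law with density $e^{-x^\theta}/\Gamma(1+1/\theta)$ on $x>0$.}

(ii) \emph{The mean $\langle X\rangle(t)$ stays bounded, and}
\begin{equation}\label{Xi}
\langle|X|^2\rangle(t)\sim\Xi_t:=\frac{2\theta}{2\theta-\beta}\,
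\frac{\Gamma\big((2-\beta)/2\theta\big)}{\Gamma(1/\theta)}\;t\,d(n_t).
\end{equation}

(iii) \emph{If $\alpha\ge1$, then $\Sigma_t^2\sim\Xi_t$. If $\alpha<1$, all limit points of $\Sigma_t^2/\Xi_t$ lie between $(1-\sqrt{1-\alpha})^2$ and $(1+\sqrt{1-\alpha})^2$.}
\medskip

We add some comments.

$\bullet$ Up to constant factors the growth laws are
\[
\begin{array}{c|ccccc}
&0<\alpha<1&\alpha=1&1<\alpha<3&\alpha=3\text{, rough}&\text{smooth}\\ \hline
\langle H_0\rangle&t^{2/(2+\alpha)}&t^{2/3}&t^{2/(2+\alpha)}&(t\ln t)^{2/5}&t^{2/5}\\
\Sigma_t^2&t^{2/(2+\alpha)}&t^{2/3}\ln t&t^{(1+\alpha)/(2+\alpha)}&t^{4/5}(\ln t)^{-1/5}&t^{4/5}
\end{array}
\]
The spreading is always subdiffusive, but its exponent is not monotone in $\alpha$. It is smallest for $\alpha=1$. Beyond that value, smoother noise heats the particle less, and the smaller orbit has a more mobile center.

$\bullet$ For smooth noise the result is
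\[
\Sigma_t^2\sim\frac{5\,\Gamma(1/5)}{4\,\Gamma(2/5)}\,\frac{\Omega_2(0)\sum_lS(l)}{\sqrt{2n_t}}\;t,\qquad
n_t\sim\Big(\frac{25\,\Omega(0)}{8\sqrt2}\sum_ll^2S(l)\;t\Big)^{2/5}.
\]
Only the values of $S$ at the cyclotron harmonics enter, however strong the noise is.

$\bullet$ Setting $\alpha=0$ and $s=1$ in the formulas gives $\langle|X|^2\rangle\sim\langle|R|^2\rangle\sim-t\nabla^2C(0)$. The sum of the two is the diffusion law of \cite{FLM} for momentum-independent white noise.

$\bullet$ Every case occurs. Take $f=f_0*f_0$ with $f_0(t)=t^{\alpha'/4-1}(1-t)$ on $(0,1)$ and $0<\alpha'\le4$. As $f_0$ is positive and strictly decreasing, its Fourier transform has no real zero, and $S(\nu)\sim\Gamma(\alpha'/4)^4|\nu|^{-\alpha'}$.

$\bullet$ Several ingredients of the proof are borrowed. The enlarged state space follows \cite{Pillet,KS}, the decomposition into pulses is Bogoliubov's causal factorization \cite{BS}, the memory expansion is of Nakajima--Zwanzig type \cite{NZ}, and the martingale correction goes back to Gordin \cite{Gordin}.

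\medskip
The proof has six steps. \emph{In the first step} we estimate Dyson series. Write $V(q,t)=\int e^{ik\cdot q}f(t-u)\,\xi(dk,du)$, where $\xi$ is a Gaussian measure with variance $\widetilde C(k)\,dk\,du$ and $\xi(dk,du)^*=\xi(-dk,du)$. We may assume that $f$ is supported in $[0,\tau]$, with $\tau$ an odd multiple of $\pi$. Let $\xi_j$ be the restriction of $\xi$ to $j\tau\le u<(j+1)\tau$, translated back to $[0,\tau)$. These blocks are independent and identically distributed.

Random operators that are covariant under magnetic translations have Wiener chaos expansions
\[
A=\sum_{m\ge0}\int e^{i(k_1+\dots+k_m)\cdot X}\otimes A_m(k,u)\;{:}\,\xi(dk_1,du_1)\cdots\xi(dk_m,du_m)\,{:}
\]
with symmetric kernels $A_m$ acting on the cyclotron space. The functional $\mathcal T(A)={\rm tr}\,A_0$ is $2\pi$ times the trace per unit area. The norm
\[
\|A\|^2=\mathcal T(A^*A)=\sum_m m!\int\|A_m\|_{\rm HS}^2
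\]
defines its non-commutative $L^2$ space \cite{BGKS}, where the integrals refer to the variance of $\xi$. This norm is invariant under adjoints and under multiplication by covariant unitaries.

For $z\ge1$ and $\circ\in\{{\rm op},{\rm HS}\}$ put $|A|_{z,\circ}=\sum_mz^m(m!\int\|A_m\|_\circ^2)^{1/2}$. A product of chaoses of orders $m$ and $m'$ is the sum of their $r$-fold contractions, with coefficients $r!\binom mr\binom{m'}r$ \cite{Janson}. Since $\sum_rr!\binom mr\binom{m'}r\sqrt{(m+m'-2r)!}\le3^{m+m'}\sqrt{m!\,m'!}$, it follows that
\begin{equation}\label{prod}
|AB|_{z,\circ},\ |BA|_{z,\circ}\le|A|_{3z,\rm op}\,|B|_{3z,\circ}.
\end{equation}

A \emph{vertex} is $\mathsf V_\lambda(dk,t)=e^{ik\cdot q(t)}\int_0^\tau f(t-\vartheta-u)\,\xi_\iota(dk,du)$. Its label $\lambda=(\iota,\vartheta)$ specifies one of finitely many independent blocks and one of finitely many shifts. Let $\D_\mu$ consist of the series $\sum_{m\ge\mu}I_m$ with
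\[
I_m=\sum_{\lambda_1,\dots,\lambda_m}\int dt_1\cdots dt_m\int\omega_\lambda(k,t)\,
\mathsf V_{\lambda_1}(dk_1,t_1)\cdots\mathsf V_{\lambda_m}(dk_m,t_m),
\]
and of their conditional expectations with respect to some of the blocks. Here $\omega_\lambda$ is a polynomial in $k$ of degree bounded independently of $m$. The moduli of its coefficients, summed over all $m!$ permutations of the times, are required to add up to at most $c^m$.

Time-ordered exponentials belong to $1+\D_1$. The class $\D_\mu$ is stable under adjoints, commutators with $X$, and conjugation with $e^{i\vartheta N}$. Moreover $\D_\mu\D_{\mu'}\subset\D_{\mu+\mu'}$, where a product of conditional expectations is written as a single one by using independent copies.

The size of a vertex at level $n$ is measured by
\[
\|\varphi\|_{(n)}^2=\iint dt\,dt'\,|\varphi(t)||\varphi(t')|\,w_n(t-t'),\qquad w_n(t)=\frac1{1+n\sin^2(t/2)}.
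\]
The function $w_n$ is a multiple of a Poisson kernel and hence positive definite, so the Cauchy--Schwarz inequality applies. For $\varphi$ supported in a fixed interval and $1\le r\le2$, Young's inequality gives $\|\varphi\|_{(n)}^2\le c\,n_+^{1/r-1}\|\varphi\|_{L^r}^2$. Fix $\delta=\beta/16$ and put $f_\vartheta=f(\cdot-\vartheta)$. Then
\begin{equation}\label{sigma}
\|f\|_{(n)}^2\le c\,\sigma_n^2,\quad\sigma_n^2:=n_+^{-\beta/2+\delta};\qquad
\vartheta^{-2}\|f_\vartheta-f\|_{(n)}^2\le c\,n^{3\delta}a(n)\quad\text{for }\vartheta=n^{-1/2-\delta}.
\end{equation}
For $\alpha\le1$, take $r$ close to $2/(2-\alpha)$ and use the triangle inequality. For $\alpha>1$, take $r=2$ and use $2\pi\|f_\vartheta-f\|_{L^2}^2=\int d\nu\,|e^{i\nu\vartheta}-1|^2S(\nu)$.

We claim that every $A\in\D_\mu$ has the following properties, uniformly for bounded shifts.

(A1) $|N_+^\gamma AN_+^{-\gamma}|_{z,\rm op}<\infty$ for all $\gamma$ and $z$. If $\mu\ge1$, the kernels of $N_+^\gamma AN_+^{-\gamma}$ are compact operators. Furthermore $\sum_l|l|^i\|P_{n+l}AP_n\|^2\le c_in_+^{i/2}$ for all $i$.

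(A2) $\|I_mP_n\|\le c^m(m!)^{-1/2}\sigma_n^\mu$ for $m\ge\mu$. If the profile $f$ of one marked vertex is replaced by $\varphi$, one factor $\sigma_n$ is replaced by $\|\varphi\|_{(n)}$.

(A3) $|\Delta^i\langle n|\E A|n\rangle|\le c_in_+^{-i}$ for all $i$, where $\Delta$ is the difference operator in $n$.

Conditional expectations merely restrict the kernels, so they may be ignored in the proof. Throughout, we majorize the unmarked profiles by the sum of the finitely many shifts of $|f|$.

By Wick's theorem, the kernel of order $m-2r$ of $I_m$ is a sum over $m!/(2^rr!(m-2r)!)$ partial pairings. After summation and symmetrization the majorant is symmetric in the times, so $\omega$ may be replaced by $c^m/m!$. The time integrals give powers of $\|f\|_{L^1}$, and the weights are controlled by (\ref{disp}). The contribution to the norms in (A1) is thus at most $c^m/(r!\sqrt{(m-2r)!})\le c'^m/\sqrt{m!}$. This proves both bounds in (A1). Telescoping gives continuity in $f\in L^1$.

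For compactness, approximate the integrable function of the times in a kernel by sums of products. It then suffices to treat $\int dt\,\varphi(t)D(O_tk)$ for $k\ne0$ and $\varphi\in L^1[0,2\pi]$. If $\varphi$ is a trigonometric polynomial, this is a band matrix. Its entries tend to zero, because $\langle n+l|D(k)|n\rangle=O(n^{-1/4})$ for fixed $l$ by Fej\'er's formula \cite{Szego}. Compactness follows by density, also with weights.

Next, $\|I_mP_n\|^2=\langle n|\E I_m^*I_m|n\rangle$ is a sum over the $(2m-1)!!$ complete pairings. A pair $e$ with times $t_e,t_e'$ carries one wave vector $k_e$. The $k$-integrand has the form
\begin{equation}\label{diag}
\prod_e\widetilde C(k_e)\times\text{polynomial}\times e^{i\mathcal Q(k)}\,\ell_n(\eta),\qquad
\eta=\sum_e\lambda_eO_ek_e,\quad\lambda_e=2\Big|\sin\frac{t_e-t_e'}2\Big|.
\end{equation}
Here the $O_e$ are rotations, and $\mathcal Q$ is a real quadratic form with bounded coefficients. By (\ref{lag}),
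\begin{equation}\label{ibp}
\ell_n(\eta)=\frac{1-\nabla_{k_e}^2+\lambda_e^2|\eta|^2/4}{1+(2n+1)\lambda_e^2}\,\ell_n(\eta).
\end{equation}
Integrating by parts, we gain a factor $w_n(t_e-t_e')$ for each pair in any chosen set of at most $2\mu$ pairs, at a total cost $c^m$. Take the minimum over these sets and sum over the pairings. The resulting majorant is symmetric in the unmarked times of each factor $I_m$, so each $\omega$ may be replaced by $c^m/(m-1)!$.

Now select $\mu$ vertices in each factor, including the marked one, and choose the pairs that contain them. A chosen pair with profiles $\varphi_1,\varphi_2$ contributes at most $\tau\|\varphi_1\|_{(n)}\|\varphi_2\|_{(n)}$. Any other pair contributes at most $\tau\|\varphi_1\|_{L^1}\|\varphi_2\|_{L^1}$. Since $\|\varphi\|_{(n)}\le\|\varphi\|_{L^1}$, this proves (A2).

For (A3), use the second identity in (\ref{lag}), in which $\eta\cdot\nabla=\sum_ek_e\cdot\nabla_{k_e}$. An integration by parts turns $2n$ times the difference of an integral (\ref{diag}) into integrals of the same type. Iteration gives the claim.

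From (A2), applied to $I_m$ and $I_m^*$, we also conclude that for each $\gamma$ and all sufficiently large $\mu$
\begin{equation}\label{smooth}
|N_+^\gamma AN_+^\gamma|_{z,\rm HS}<\infty\qquad\text{for all }z\text{ and all }A\in\D_\mu .
\end{equation}

\medskip
\emph{In the second step} we recover a Markov structure. Let the \emph{pulse} $V_j$ be the part of $V$ produced by $\xi_j$. It vanishes outside the time interval $[j\tau,(j+2)\tau]$. Write $U(t,t')[\cdot]$ for the interaction-picture propagator of the indicated potential, and put $U[\cdot]=U(\infty,-\infty)[\cdot]$. Let $t_j=(j+1)\tau$ and $\Pi=e^{i\tau N}=(-1)^N$.

We switch off the source $\xi$ after block $j$ and let the potential die out:
\[
Z_j=\Pi^j\,U(\infty,0)[V_{-1}+\dots+V_j],\qquad j\ge0 .
\]
The pulse $V_{j+1}$ starts at $t_j$, when all pulses before $V_j$ have ended. Splitting the propagators at $t_j$ gives the exact recursion
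\begin{equation}\label{rec}
Z_{j+1}=\Pi\,W(\xi_j,\xi_{j+1})\,Z_j,\qquad W(\xi_0,\xi_1)=U[V_0+V_1]\,U[V_0]^{-1}.
\end{equation}
The operator $W$ contains only complete pulses, which will be essential in the fourth step. For $t_j\le t\le t_{j+1}$ the true propagator is
\begin{equation}\label{true}
U(t,0)=B_t\,\Pi^jZ_j,\qquad B_t=U(t,t_j)[V_j+V_{j+1}]\;U(\infty,t_j)[V_j]^{-1}.
\end{equation}

Let $\HH^\gamma$ be the space of covariant operators $A$ that depend on one block and satisfy $\|A\|_\gamma:=\|AN_+^{-\gamma}\|<\infty$. The sector $\HH_l^\gamma$ consists of those $A$ which are multiplied by $e^{il\varphi}$ when the plane and the noise are both rotated by $\varphi$. Its deterministic elements change $N$ by $|l|$. For $l=0$ they are functions of $N$, and they obey $|A(n)|\le\|A\|_\gamma n_+^\gamma$. Define
\[
(TA)(\xi_0)=\E_{\xi_1}\big[W^*\Pi A(\xi_1)\Pi W\big],\qquad
\langle A\rangle_j=\E\,{\rm tr}\,\varrho Z_j^*A(\xi_j)Z_j,\qquad Q=1-\E .
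\]
Then $\langle A\rangle_{j+1}=\langle TA\rangle_j$. The operator $T$ preserves the sectors and is a contraction on $\HH^0$. In the sector $l$, the operator $T-(-1)^l\E$ maps $\D_\mu$ into $\D_{\mu+1}$.

If $\varrho_R$ is the reduced initial state on the cyclotron space, then $\langle A\rangle_j=\mathcal T(\varrho_RZ_j^*AZ_j)$. Hence $|\langle A\rangle_j|\le\|A\|$ for all $j$. By (A1) and the assumption on $\varrho$, also $|\langle A\rangle_0|\le c\|A\|_\gamma$ for all $\gamma$.

\medskip
\emph{In the third step} we obtain the non-perturbative information. We claim:

(B1) $|(TA)N_+^{-\gamma}|_{z,\rm HS}\le c\|A\|_\gamma$, and $T-(-1)^l\E$ is compact on $\HH_l^\gamma$.

(B2) $T$ has no eigenvalue of modulus one on $\HH^0$.

Absorbing the weight into $W$ by (A1), we have to study maps $A\mapsto\E_{\xi_1}[Y_1A(\xi_1)Y_2]$ with $|Y_i|_{z,\rm op}<\infty$ for all $z$. Every noise variable of $A$ must be contracted with one of $Y_1$ or $Y_2$. So the chaoses of orders $m_1,m_2$ of these factors meet only chaoses of $A$ of order at most $m_1+m_2$. Together with (\ref{prod}) this gives the bound in (B1), with a constant $c\,|Y_1|_{z',\rm op}|Y_2|_{z',\rm op}$ for some $z'$.

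Suppose that both $Y_i$ have compact kernels. They can then be approximated in these norms by operators with finitely many chaoses and Landau levels. For the approximants the map is an integral operator with a square-integrable matrix kernel, hence compact.

Suppose instead that $Y_1$ has compact kernels and $Y_2=1$. The map then acts on every column $AP_n$, viewed as a vector in the product of Fock space and cyclotron space, by one and the same operator. This operator is compact by the preceding argument. For $A$ in a fixed sector, different columns lie in different eigenspaces of the total angular momentum. The norms of a compact operator on mutually orthogonal subspaces tend to zero, so the map is compact on the sector. The case $Y_1=1$ follows by taking adjoints. Writing $W=1+(W-1)$ now proves (B1).

For (B2), let $TA=\lambda A$ with $|\lambda|=1$. The conditional expectation in $T$ then loses no norm, so $W^*\Pi A(\xi_1)\Pi W=\lambda A(\xi_0)$ almost surely. The bounded operator $A'=A^*A/(1+A^*A)$ has finite trace $\mathcal T$ and satisfies the same identity with $\lambda=1$.

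Extend the noise to all times, and put $A'_j=B_{t_j}\Pi^jA'(\xi_j)\Pi^jB_{t_j}^*$, which depends only on $\xi_j$. By (\ref{rec}) and (\ref{true}),
\[
U(t_j,t_i)A_i'=A_j'\,U(t_j,t_i)\qquad(i<j).
\]
Hence $A'(t)=U(t,t_i)A_i'U(t,t_i)^*$ does not depend on $i$.

Let $\zeta\in C_c^\infty(t_i,t_j-\tau)$ and $x\in\mathbb R^2$. Adding $\epsilon\,C(q-x)(f*\zeta)(t)$ to $V$ is a Cameron--Martin shift of the blocks strictly between $i$ and $j$, and such shifts preserve null sets \cite{Janson}. The last identity therefore survives the shift. Its derivative at $\epsilon=0$ is
\[
\int dt\,(f*\zeta)(t)\;U(t,0)^*\big[C(q(t)-x),A'(t)\big]U(t,0)=0 .
\]
Wiener's Tauberian theorem states that the translates of $f$ span a dense subspace of $L^1$ if its Fourier transform has no zero \cite{Rudin}. So the commutator vanishes for almost every $t$. The translates of $C$ separate points, whence $A'(t)$ is a function of $q(t)$. By covariance its expectation is then a multiple of the identity. Since $\mathcal T(A'(t))=\mathcal T(A')<\infty$, this forces $A'=0$ and proves (B2).

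On $\HH_0^0$ the operator $TQ$ is a compact contraction, and by (B2) its spectral radius is less than one. By the Fredholm alternative, a compact operator has the same non-zero spectrum on two spaces one of which is densely embedded in the other. Hence there is $\kappa<1$ such that $\|(TQ)^r\|\le c\kappa^r$ on every $\HH_0^\gamma$. Likewise $1-T$ is invertible on $\HH_{\pm1}^{-1}$, being injective and a compact perturbation of $1+\E$.

Iterating $\langle A\rangle_j=\langle\E A\rangle_j+\langle TQA\rangle_{j-1}$ gives, for $A\in\HH_0^\gamma$,
\begin{equation}\label{mem}
\langle A\rangle_j=\sum_{r=0}^j\langle\E(TQ)^rA\rangle_{j-r}+O(\kappa^j\|A\|_\gamma).
\end{equation}
With the notation $\av g_j=\kappa^j+\sum_{r\le j}\kappa^r\langle g(N)\rangle_{j-r}$ we obtain, in the sector $l=0$,
\begin{equation}\label{bounds}
|\langle A\rangle_j|\le c\|A\|_\gamma\av{n_+^\gamma}_j\quad(A\in\HH_0^\gamma),\qquad
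|\langle A\rangle_j|\le c\av{\sigma^\mu}_j\quad(A\in\D_\mu).
\end{equation}
For the second bound, apply (A2) to the first $r_0$ terms of (\ref{mem}). For the others, note that $(TQ)^{r_0}A\in\D_{\mu+r_0}$, which by (\ref{smooth}) lies in any prescribed $\HH_0^\gamma$ if $r_0$ is large.

\medskip
\emph{In the fourth step} we identify the diffusion of the energy. Let $g>0$ and $\phi$ be functions on $[0,\infty)$ with
\begin{equation}\label{class}
g(x)\le c\,g(y)\Big(\frac{x_+}{y_+}+\frac{y_+}{x_+}\Big)^c,\qquad
|\phi^{(i)}(x)|\le c\,x_+^{-i}h(x)g(x)\quad(0\le i\le3).
\end{equation}
Put $M_r=\E(TQ)^rT$. We claim that
\begin{equation}\label{gen}
|M_0\phi-\phi-\tau(a\phi')'|\le\varepsilon g,\qquad|M_r\phi|\le\kappa^r\varepsilon g\quad(r\ge1),
\end{equation}
where $\varepsilon(n)\to0$ as $n\to\infty$, and $\varepsilon$ depends on $\phi$ and $g$ only through the constant $c$.

We start with the lowest order. For a radial Schwartz function $G$ put $y_G(n,l)=\int dk\,G(k)|\langle n+l|D(k)|n\rangle|^2$. Then
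\[
\sum_ly_G(n,l)e^{il\vartheta}=\int dk\,G(k)\,e^{i|k|^2(\sin\vartheta)/2}\,\ell_n\big(2k\sin(\vartheta/2)\big).
\]
By (\ref{ibp}) this is bounded by $c\,w_n(\vartheta)$. At $\vartheta=x/v$ it tends to $\int dk\,G(k)J_0(x|k|)$, by the Mehler--Heine formula $L_n(x/n)\to J_0(2\sqrt x)$ \cite{Szego}. Dominated convergence in the Fourier inversion, and (\ref{disp}), yield
\begin{equation}\label{yG}
v\,y_G(n,l)=\Omega_G(l/v)+o(1)\ \text{ uniformly in }l,\qquad\sum_l|l|^i|y_G(n,l)|\le c_iv^i .
\end{equation}
The second identity in (\ref{lag}) gives
\begin{equation}\label{dy}
2n\,[y_G(n,l)-y_G(n-1,l)]=y_{G_1}(n,l)+y_{|k|^2G}(n,l)-y_{|k|^2G}(n,l-1),
\end{equation}
where $G_1=-(2+k\cdot\nabla)G$, so that $\Omega_{G_1}=-(x\Omega_G)'$. With $y=y_{\widetilde C}$ it follows that
\begin{equation}\label{coef}
\tfrac12\sum_ll^2S(l)y(n,l)\sim a(n),\qquad
\sum_llS(l)y(n,l)=a'(n)+o\Big(\frac{a(n)}n\Big),\qquad
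\sum_lS(l)y_{|k|^2\widetilde C}(n,l)\sim d(n).
\end{equation}
To see this, first rewrite the middle sum as $\sum_{l>0}lS(l)[y(n,l)-y(n-l,l)]$, and express the bracket as a sum of $l$ differences (\ref{dy}). Where the series in (\ref{ad}) converge, use dominated convergence and $|y_G|\le c/v$. Otherwise (\ref{yG}) turns the range $|l|\le c_0v$ into a Riemann sum or a logarithmically divergent sum. The remaining range contributes a fraction that vanishes as $c_0\to\infty$, by the moment bound applied to dyadic ranges of $l$.

Now let $Z$ be any finite product of operators $U[\cdot]^{\pm1}$ of sums of complete pulses. Suppose that $Z=1-iK+Z'$, where $Z'\in\D_2$ and $K$ is the time integral of $r$ independent pulses. Put
\[
p(n,l)=\|P_{n+l}ZP_n\|^2,\qquad p_0(n,l)=\|P_{n+l}KP_n\|^2=r\tau S(l)y(n,l),\qquad e=p-p_0 .
\]
The transition matrix given by $p$ is doubly stochastic, because $Z$ is unitary and $\mathcal T$ is a trace. The one given by $p_0$ is symmetric. By (A1), jumps with $|l|>n^{1/2+\delta}$ contribute less than any power of $1/n$, and we call such terms negligible.

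Since the pulses are complete, conjugation of $Z'$ with $e^{i\vartheta N}$ just replaces $f$ by $f_\vartheta$. Take $\vartheta=n^{-1/2-\delta}$. Telescoping, (A2), and (\ref{sigma}) give
\[
\sum_{|l|\le1/\vartheta}l^2\|P_{n+l}Z'P_n\|^2\le\frac c{\vartheta^2}\big\|(Z'[f_\vartheta]-Z'[f])P_n\big\|^2
\le c\,\sigma_n^2\,n^{3\delta}a(n)=O(n^{-4\delta}a(n)).
\]
By the Cauchy--Schwarz inequality and (\ref{coef}), therefore,
\begin{equation}\label{e2}
\sum_ll^2|e(n,l)|\le c\,n^{-2\delta}a(n).
\end{equation}

It remains to bound the drift $b(n)=\sum_ll\,e(n,l)$. We combine its regularity in $n$ with double stochasticity. The Fourier series of $p(n,\cdot)$ is $\langle n|\E Z^*Z[f_\vartheta]|n\rangle$, and similarly for $p_0$. So (A3) gives $|\Delta^ie(n,l)|\le c_in^{-i}$, and hence $|\Delta^ib(n)|\le c_in^{2-i}$.

Fix a large $n_0$, and put $L=n_0^{1-\delta}$ and $\psi(x)=L^{-1}\psi_0((x-n_0)/L)$. Here $\psi_0\in C_c^\infty(-1,1)$ has integral one and vanishing moments of orders $1,\dots,i-1$. Newton's interpolation formula and Poisson summation give
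\[
\sum_n\psi(n)b(n)=b(n_0)+O(n_0^{2-i\delta}),
\]
and $i$ may be taken as large as we wish. Let $\psi_1(x)=-\int_x^\infty\psi$. Double stochasticity and symmetry imply
\[
\sum_{n,l}e(n,l)\,[\psi_1(n+l)-\psi_1(n)]=0 .
\]
Expand the bracket to first order in $l$. For $|n-n_0|\le2L$, the remainder sums to $O(L^{-2}n_0^{-2\delta}a(n_0))$ for each $n$, by (\ref{e2}). All other $n$ are negligible. Consequently $|b(n)|\le c\,n^{-1-\delta}a(n)$.

Taylor expansion of $\phi$, with this bound, (\ref{coef}), and (\ref{e2}), now gives
\begin{equation}\label{word}
\E Z^*\phi(N)Z=\phi+r\tau(a\phi')'+o(g).
\end{equation}
The third-order term is $O(n^{-1/2+\delta}g)$, because longer jumps are negligible. The choice $Z=W$, for which $r=1$, proves the first part of (\ref{gen}).

For $r\ge1$, expand each $Q=1-\E$ in $M_r$. This produces $2^r$ terms whose signs add up to zero. Each term has the form $\E Z^*\phi Z$, where $Z$ is a product of $r+1$ operators $W$, possibly translated by $\tau$, with an independent block substituted at each inserted $\E$. In each term $K$ consists of $r+1$ independent pulses. So the leading terms in (\ref{word}) cancel, and $M_r\phi=o(g)$ for every fixed $r$.

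To obtain uniformity in $r$, note that $(QT)^{r_0}\phi$ is a conditional expectation of a finite sum of terms $A\phi B$, with $A\in\D_\mu$, $B\in\D_{\mu'}$, and $\mu+\mu'\ge r_0$. For large $r_0$, one factor obeys (\ref{smooth}) and the other (A1). By (\ref{prod}), $(QT)^{r_0}\phi$ then lies in any prescribed $\HH_0^{-\gamma}$. Since $M_r=\E(TQ)^{r-r_0}T(QT)^{r_0}$, we get $|M_r\phi|\le c\,g(0)\kappa^rn_+^{-\gamma}$ for $r\ge r_0$. This completes the proof of (\ref{gen}).

Inserting (\ref{gen}) into (\ref{mem}), with $A=T\phi$, we arrive at the balance equation
\begin{equation}\label{bal}
\langle\phi\rangle_{j+1}-\langle\phi\rangle_j=\tau\langle(a\phi')'\rangle_j+O(\av{\varepsilon g}_j).
\end{equation}

\medskip
\emph{In the fifth step} we solve this equation. If $\phi$ is a product of powers of $h$ and $d$, regularly varying with index $\gamma$, then
\[
(a\phi')'=[\gamma(\gamma+1-\theta)+o(1)]\,\phi/h .
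\]
By (B2) and the mean ergodic theorem, $\sum_{j<J}\langle P_n\rangle_j=o(J)$ for every $n$. Hence (\ref{bal}) with $\phi=h$ and $g=1$ gives $\langle h\rangle_j\sim\theta\tau j$. For $\phi=h^i$ and $g=h^{i-1}$ with $i\ge2$, the error is at most $\epsilon\av{h^{i-1}}_j+c_\epsilon$ for every $\epsilon>0$. Induction yields
\begin{equation}\label{mom}
\langle h^i\rangle_j\sim(\theta^2\tau j)^i\,\frac{\Gamma(i+1/\theta)}{\Gamma(1/\theta)} .
\end{equation}
These are the moments of a gamma distribution, which is determined by them. By regular variation we obtain the limit law in (i) for the states $\langle\cdot\rangle_j$. For regularly varying $\phi$ of index $\gamma>0$ we also get
\begin{equation}\label{rv}
\langle\phi\rangle_j\sim\phi(n_{\tau j})\,\Gamma((1+\gamma)/\theta)/\Gamma(1/\theta).
\end{equation}

The guiding center requires finer information about low energies. Put $\Phi_J=\sum_{j<J}\langle d\rangle_j$, which diverges by the limit law just proved. We claim that
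\begin{equation}\label{ratio}
\sum_{j<J}\langle P_n\rangle_j=o(\Phi_J)\qquad\text{for every }n .
\end{equation}
Since $n_+^{-1}\le c\,d(n)$, the functionals $\Phi_J^{-1}\sum_{j<J}\langle\cdot\rangle_j$ are uniformly bounded on $\HH_0^{-1}$ by (\ref{bounds}). Let $\Lambda$ be a weak limit point, and put $u(n)=\Lambda(P_n)\ge0$. Then $\sum u\,d\le1$ and $\Lambda T=\Lambda$, so that
\begin{equation}\label{Lam}
\Lambda(A)=\sum_{r\ge0}\sum_nu(n)\,\big(\E(TQ)^rA\big)(n).
\end{equation}
With $M=\sum_rM_r$ it follows that $\sum u\,(M\phi-\phi)=0$ for finitely supported $\phi$. For $L\ge1$ let
\[
g_L(x)=(1+x/L)^{-\beta/2},\qquad\phi_L(x)=\int_0^x\frac{dy}{a(y)}\int_0^ydy'\,g_L(y').
\]
This pair satisfies (\ref{class}) uniformly in $L$, also after $\phi_L$ is cut off smoothly on a large scale. As $g_L\le c_Ld$, the bound (\ref{gen}) and dominated convergence allow us to remove the cutoff. Thus $\sum u\,(M\phi_L-\phi_L)=0$.

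On the other hand, $(a\phi_L')'=g_L$. By (\ref{gen}), $M\phi_L-\phi_L\ge\tau g_L/2$ outside a finite set, and it is bounded below on that set, both uniformly in $L$. So $\sum u\,g_L\le c$, and $L\to\infty$ gives $\sum u<\infty$. By (\ref{Lam}), $\Lambda$ is then bounded on $\HH_0^0$. It is represented by a fixed vector of $T^*$, which is also fixed by the contraction $T$. By (B2), $\Lambda=0$, which proves (\ref{ratio}).

We now sum (\ref{bal}) for $\phi=hd$ and $g=d$, where $\gamma=\theta-\beta/2$. By (\ref{ratio}) the errors are $o(\Phi_J)$. With (\ref{rv}) this gives
\begin{equation}\label{Phi}
\tau\Phi_J\sim\frac{\langle hd\rangle_J}{(\theta-\beta/2)(1-\beta/2)}\sim\Xi_{\tau J}.
\end{equation}

\medskip
\emph{In the last step} we return to the spreading in space. Put $Y=X_1+iX_2$, so that $Y^*Y$ differs from $|X|^2$ by a constant. The increment $F=W^*YW-Y$ lies in the sector $l=\pm1$. It equals $F_1+F_2$, where $F_2\in\D_2$ and $F_1=-i[Y,K]$, with $K$ the time integral of the pulse $V_1$. The term $F_1$ depends only on $\xi_1$, has mean zero, and satisfies
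\begin{equation}\label{F1}
\E F_1^*F_1=\tau\sum_lS(l)\,y_{|k|^2\widetilde C}(N,l).
\end{equation}

Let $\chi$ solve $(1-T)\chi=\E_{\xi_1}F_2$. To construct it, write $T=-\E+T'$ in this sector, where $T'\D_\mu\subset\D_{\mu+1}$. A finite Neumann series around $(1+\E)^{-1}=1-\E/2$ gives $\chi_1\in\D_2$ that solves the equation up to a remainder $\rho\in\D_\mu$, with $\mu$ as large as we wish. By (\ref{smooth}) and the third step, $\chi_2=(1-T)^{-1}\rho$ exists in $\HH^{-1}$. From $\chi_2=\rho+T\chi_2$, (B1), and (\ref{prod}) we get $\chi_2^*\chi_2\in\HH_0^{-1}$. For $\chi=\chi_1+\chi_2$, the bounds (\ref{bounds}) then give
\begin{equation}\label{chi}
\langle\chi^*\chi\rangle_j+\langle\E_{\xi_1}F_2^*F_2\rangle_j\le c\av{\sigma^4}_j .
\end{equation}
The right side is bounded in $j$. Since $\sigma_n^4=o(d(n))$, its sum over $j<J$ is $o(\Phi_J)$ by (\ref{ratio}).

By construction, $Z_j^*(Y+\chi(\xi_j))Z_j$ is a martingale. Its increments are orthogonal in the norm $(\E\,{\rm tr}\,\varrho A^*A)^{1/2}$. The $j$th increment differs from $Z_j^*F_1Z_j$ by three terms, one containing $F_2$ and two containing $\chi$, all of which are controlled by (\ref{chi}). Hence (\ref{F1}), (\ref{coef}), (\ref{ratio}), and (\ref{Phi}) yield
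\[
\E\,{\rm tr}\,\varrho Z_J^*Y^*YZ_J\sim\tau\Phi_J\sim\Xi_{\tau J},\qquad
\E\,{\rm tr}\,\varrho Z_J^*YZ_J=O(1).
\]

To pass to the true evolution we use (\ref{true}) and the fact that $N$ and $X$ commute with $H_0$. Up to a time translation, $B_t-1$ lies in $\D_1$, uniformly in $t$. The same holds for $B_t^*YB_t-Y$, which by (\ref{bounds}) changes the above norm by $O(1)$. This proves (ii).

For $\phi=h^i$, (A1), (A2), and the Cauchy--Schwarz inequality give $\|[\phi,B_t]P_n\|^2\le c\,\phi(n)^2\sigma_n/n_+$. So $B_t^*\phi B_t-\phi$, averaged over $\xi_{j+1}$, is bounded in $\HH_0^{i\theta-\delta}$. By (\ref{bounds}) it changes (\ref{mom}) by $o(j^i)$, which proves (i).

Finally, the triangle inequality shows that $\Sigma_t$ differs from the standard deviation of $X$ by at most $\langle|R|^2\rangle^{1/2}=(2\langle N\rangle+1)^{1/2}$. By (i), the ratio $\langle|R|^2\rangle/\Xi_t$ is of the order of $a(n)/(n\,d(n))$ at $n=n_t$. It tends to zero for $\alpha\ge1$. For $\alpha<1$ it is asymptotic to $(2-\alpha)a/(nd)$, and an angular integration in (\ref{ad}) gives $a/(nd)=(1-\alpha)/(2-\alpha)$. The ratio therefore tends to $1-\alpha$. This proves (iii) and completes the proof of the theorem.

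\medskip
Some questions remain open. For $\alpha<1$ we have found the exact asymptotics of the guiding center and of the cyclotron radius, but only the order of $\Sigma_t^2$. Its prefactor would require control of $\langle X\cdot R\rangle$ and $\langle R\rangle$. The argument does not cover the momentum-dependent noise admitted in \cite{FLM}, nor time correlations of infinite range, nor spectra with zeros. The last case is of particular interest, because a spectrum vanishing at all non-zero cyclotron harmonics would suppress the heating described by $a$ and could lead to further exponents.

\end{document}
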